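\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Convergence of Hardy--Littlewood series with a linear term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $1/2<s\leq 1$, we determine all pairs $(x,t)\in\mathbb{R}^2$ at which $\sum_{n\geq 1}n^{-s}e^{\pi i n^2x+2\pi i nt}$ converges. This solves a problem raised by Rivoal and Seuret. We also show that convergence is equivalent to the existence of a radial limit of the associated partial theta series. As an application, we prove that the series converges for every $x$ if and only if $t$ satisfies an explicit condition of Brjuno type, and that the convergence is then uniform.
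\end{abstract}

\maketitle

\section{Introduction}

In \cite{HL}, Hardy and Littlewood used the modularity of the theta function to study the sums
\begin{equation*}
S(B):=\sum_{1\leq n\leq B}e\Bigl(\frac{n^2x}{2}+nt\Bigr),\qquad e(u):=e^{2\pi iu},
\end{equation*}
where $x,t\in\mathbb{R}$. Their estimates imply that for $s>1/2$ and any $t$, the series
\begin{equation}\label{F}
F_s(x,t):=\sum_{n\geq 1}\frac{1}{n^s}\,e\Bigl(\frac{n^2x}{2}+nt\Bigr)
\end{equation}
converges for almost all $x$. It converges absolutely if $s>1$, and $\operatorname{Im}F_2(x,0)$ is Riemann's ``non-differentiable'' function. In the range $1/2<s\leq 1$, which we assume throughout, convergence depends on the arithmetic of $x$ and $t$.

Let $x$ be irrational with convergents $p_j/q_j$, $j\geq 0$. Rivoal and Seuret \cite{RS} proved that (\ref{F}) converges for every $t$ if
\begin{equation}\label{RS}
\sum_{j\geq 0}\frac{q_{j+1}^{(1-s)/2}}{q_j^{s/2}}<\infty\quad(s<1),\qquad\qquad
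\sum_{j\geq 0}\frac{\log q_{j+1}}{\sqrt{q_j}}<\infty\quad(s=1),
\end{equation}
and pointed out that no intrinsic description of the set of convergence was known, even for $t=0$. For $t=0$, Seuret and Ubis \cite{SU} showed that (\ref{F}) converges if a positive series similar to (\ref{RS}) converges, and diverges if the terms of that series do not tend to zero. Chamizo, C\'ordoba and Ubis \cite{CCU} closed the gap between these two conditions when $s=1$ and $t=0$. Our aim is to describe the set of convergence for all $s$ and $t$, and then to find the values of $t$ for which no $x$ is exceptional.

The description involves Gauss sums. For coprime integers $p$ and $q\geq 1$ and for $b\in\frac{pq}{2}+\mathbb{Z}$, the function
\begin{equation}\label{f}
f(n):=e\Bigl(\frac{pn^2+2bn}{2q}\Bigr)
\end{equation}
has period $q$. Put
\begin{equation*}
\gamma(p,q,b):=\frac{1}{\sqrt q}\sum_{n\bmod q}f(n).
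\end{equation*}
As $f(n+h)\overline{f(n)}=f(h)e(phn/q)$, we have $|\gamma(p,q,b)|=1$. For $L\geq 1$ and real $\alpha\neq 0$ and $\beta$, let
\begin{equation*}
\ell(L):=\int_1^L v^{-s}\,dv,\qquad
\Phi(\alpha,\beta):=\int_1^\infty v^{-s}\,e\Bigl(\frac{\alpha v^2}{2}+\beta v\Bigr)\,dv .
\end{equation*}
Given an irrational $x$ and a real $t$, let $b_j$ be an element of $\frac{p_jq_j}{2}+\mathbb{Z}$ nearest to $q_jt$ and set
\begin{equation*}
\delta_j:=q_jx-p_j,\quad \xi_j:=q_jt-b_j,\quad \gamma_j:=\gamma(p_j,q_j,b_j),\quad
L_j:=\frac{1}{\max\bigl(|q_j\delta_j|^{1/2},|\xi_j|\bigr)}.
\end{equation*}
Note that $L_j\geq 1$. Finally, define
\begin{equation*}
T_j:=\gamma_j\,q_j^{\frac12-s}\,\Phi(q_j\delta_j,\xi_j),\qquad E_j:=q_j^{\frac12-s}\,\ell(L_j).
\end{equation*}
If $x$ in (\ref{F}) is replaced by a point $z$ of the upper half-plane, we obtain an absolutely convergent partial theta series $F_s(z,t)$.

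\begin{theorem}\label{main}
Let $1/2<s\leq 1$, let $x$ be irrational and let $t\in\mathbb{R}$. The following are equivalent.
\begin{enumerate}
\item[(a)] The series $F_s(x,t)$ converges.
\item[(b)] $F_s(x+iy,t)$ has a finite limit as $y\rightarrow 0^+$.
\item[(c)] $E_j\rightarrow 0$ and $\sum_{j\geq 0}T_j$ converges.
\end{enumerate}
\end{theorem}

In our second result, $t$ is fixed and $x$ varies. If $t$ is irrational, we denote its convergents by $P_k/Q_k$.

\begin{theorem}\label{every}
Let $1/2<s\leq 1$ and $t\in\mathbb{R}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $F_s(x,t)$ converges for every $x$ in some non-empty open interval.
\item[(b)] $x\mapsto F_s(x,t)$ is essentially bounded on some non-empty open interval.
\item[(c)] $F_s(x,t)$ converges uniformly for $x\in\mathbb{R}$.
\item[(d)] $t$ is irrational and
\begin{equation}\label{brjuno}
\sum_{k\geq 0}\frac{Q_{k+1}^{1-s}}{Q_k^{s-1/2}}<\infty\quad(s<1),\qquad\qquad
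\sum_{k\geq 0}\frac{\log Q_{k+1}}{\sqrt{Q_k}}<\infty\quad(s=1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Rational $x$ are elementary. If $x=p/q$ in lowest terms, then the expansion (\ref{fourier}) below and Dirichlet's test show that (\ref{F}) converges if and only if $qt\notin\frac{pq}{2}+\mathbb{Z}$. Together with Theorem \ref{main}, this covers all of $\mathbb{R}^2$.

(ii) The factors $\gamma_j$ cannot be omitted. In Section 4.2, we give two values of $x$ for which the terms $|T_j|$ have the same order of magnitude, while (\ref{F}) converges at only one of them.

(iii) For $s=1$, the implication (b) $\Rightarrow$ (a) in Theorem \ref{main} is a case of Littlewood's Tauberian theorem. For $s<1$, the coefficients are too large for that theorem to apply.

(iv) With $x$ as time and $t$ as position, $F_s$ solves the free Schr\"odinger equation on the circle. Theorem \ref{every} identifies the positions at which this solution is bounded in time. Such positions exist exactly when $s>3/4$ (see Section 4.4). The same exponent occurs in Barron's bound $N^{3/4+\varepsilon}$ for the $L^4$ norm in $t$ of $\sup_x|S(N)|$ \cite{Ba}, which does not address individual $t$. For $s=1$, only the part of (\ref{F}) which is even in $t$ can diverge, by a theorem of Arkhipov and Oskolkov \cite{AO}.

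(v) Lemma \ref{theta} is a weak form of the expansion of Fiedler, Jurkat and K\"orner \cite{FJK}, and we include the short proof. The idea of cutting (\ref{F}) into blocks along the continued fraction of $x$ is already in \cite{CCU,RS,SU}. Kloosterman sums are used to study the distribution of Gauss sums in, for example, \cite{DM}. Here they allow us to make many terms $T_j$ point in the same direction, which is the main step towards Theorem \ref{every}.
\end{remark}

Section 2 contains estimates for one block of (\ref{F}) and a lemma on the arguments of Gauss sums. The two theorems are proved in Section 3. Section 4 treats some special cases, including $t=0$.

\section{Preliminaries}

Implied constants depend only on $s$ unless indicated otherwise. We use the standard facts \cite{Kh} that $\delta_j$ has sign $(-1)^j$,
\begin{equation}\label{cf}
\frac{1}{2q_{j+1}}<|\delta_j|<\frac{1}{q_{j+1}},\qquad q_{j+2}\geq 2q_j,
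\end{equation}
that $\|mx\|\geq|\delta_j|$ for $1\leq m<q_{j+1}$, and that a reduced fraction $p/q$ with $|x-p/q|<1/(2q^2)$ is a convergent of $x$. Here $\|\cdot\|$ is the distance to the nearest integer. By (\ref{cf}), the numbers
\begin{equation*}
\rho_j:=q_j^{\frac12-s}\log 2q_j
\end{equation*}
satisfy $\sum_j\rho_j\ll 1$.

We also need \cite[Lemmas 4.2, 4.4 and 4.8]{Ti}. If $g$ is real and twice differentiable on $[A,B]$ and $g'$ is monotonic, then $\int_A^Be(g(u))\,du$ is $O(1/\mu)$ when $|g'|\geq\mu$ and is $O(\mu^{-1/2})$ when $|g''|\geq\mu$. We call these the first and second derivative tests. Moreover, if $|g'|\leq 7/8$, then
\begin{equation}\label{sumint}
\sum_{A<n\leq B}e(g(n))=\int_A^Be(g(u))\,du+O(1).
\end{equation}

\begin{lemma}\label{theta}
Let $x$ be irrational and $\phi_j(u):=(\delta_ju^2/2+\xi_ju)/q_j$. For $0\leq B\leq q_{j+1}/4$, we have
\begin{equation}\label{S}
S(B)=\frac{\gamma_j}{\sqrt{q_j}}\int_0^Be(\phi_j(u))\,du+O\bigl(\sqrt{q_j}\log 2q_j\bigr).
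\end{equation}
For all $B\geq 0$, the same formula holds with the error term multiplied by $1+B^2/(q_jq_{j+1})$.
\end{lemma}

\begin{proof}
We omit the index $j$ and write $R=q_{j+1}/4$. The $n$th term of $S(B)$ is $f(n)e(\phi(n))$, with $f$ as in (\ref{f}). Finite Fourier inversion gives
\begin{equation}\label{fourier}
f(n)=\frac{1}{\sqrt q}\sum_{-q/2<m\leq q/2}\gamma(p,q,b-m)\,e\Bigl(\frac{mn}{q}\Bigr).
\end{equation}
For these $m$, let $g_m(u)=\phi(u)+mu/q$, so that $g_m'(u)=(m+\xi+\delta u)/q$. For $0\leq u\leq R$, we have $|\xi+\delta u|\leq 3/4$. Hence $|g_m'|\leq 7/8$, and $|g_m'|\geq|m|/(4q)$. Apply (\ref{sumint}) to each $g_m$ and the first derivative test when $m\neq 0$. The integral with $m=0$ gives the main term in (\ref{S}), and the rest is
\begin{equation*}
\ll q^{-1/2}\Bigl(q+\sum_{1\leq|m|\leq q/2}\frac{q}{|m|}\Bigr)\ll\sqrt q\log 2q.
\end{equation*}

Now let $B>R$. Shifting $n$ by an integer only changes $t$ and multiplies the sum by a constant of modulus one. So (\ref{S}) and $R\geq q/4$ show that the sum over any interval of length at most $R$ is $O(Rq^{-1/2}\log 2q)$. Thus both $S(B)$ and the main term are $O(Bq^{-1/2}\log 2q)$. It remains to note that $Bq^{-1/2}\leq 4\sqrt q\,B^2/(qq_{j+1})$.
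\end{proof}

\begin{lemma}\label{osc}
Let $\alpha\neq 0$, $\psi(v):=\alpha v^2/2+\beta v$ and $L:=1/\max(|\alpha|^{1/2},|\beta|)$. For $0<A\leq B$, we have
\begin{equation}\label{osc1}
\int_A^Bv^{-s}e(\psi(v))\,dv\ll A^{-s}|\alpha|^{-1/2}.
\end{equation}
If $A\geq L$, then also
\begin{equation}\label{osc2}
\int_A^Bv^{-s}e(\psi(v))\,dv\ll A^{\frac12-s}L^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
The second derivative test and integration by parts give (\ref{osc1}). This implies (\ref{osc2}) if $L=|\alpha|^{-1/2}$. Otherwise $L=1/|\beta|$, and we put $U=|\beta|/(2|\alpha|)$. For $0<v\leq U$, we have $|\psi'(v)|\geq|\beta|/2$. By the first derivative test, this part of $[A,B]$ contributes $O(A^{-s}L)$. Since $|\alpha|^{-1/2}=(2UL)^{1/2}$, (\ref{osc1}) bounds the other part by a constant times
\begin{equation*}
\max(A,U)^{-s}(UL)^{1/2}\leq A^{\frac12-s}L^{\frac12}.\qedhere
\end{equation*}
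\end{proof}

In particular, $\Phi$ is well-defined. If $L\geq 1$, then estimating trivially for $v\leq L$ and using $L^{1-s}=1+(1-s)\ell(L)$ yields
\begin{equation}\label{osc3}
\int_A^Bv^{-s}e(\psi(v))\,dv\ll 1+\ell(L)\qquad\Bigl(\frac14\leq A\leq B\leq\infty\Bigr).
\end{equation}
Hence $T_j\ll E_j+\rho_j$. From now on, $F(B)$ denotes the sum of the terms of (\ref{F}) with $n\leq B$.

\begin{corollary}\label{block}
Let $x$ be irrational. For $q_j/4\leq A\leq B\leq q_{j+1}/4$, we have
\begin{equation}\label{block1}
F(B)-F(A)=\gamma_jq_j^{\frac12-s}\int_{A/q_j}^{B/q_j}v^{-s}e\Bigl(\frac{q_j\delta_jv^2}{2}+\xi_jv\Bigr)dv+O\bigl(A^{-s}\sqrt{q_j}\log 2q_j\bigr).
\end{equation}
Consequently,
\begin{equation}\label{block2}
F(B)-F(A)\ll E_j+\rho_j,\qquad F(q_{j+1}/4)-F(q_j/4)=T_j+O(\rho_j).
\end{equation}
\end{corollary}

\begin{proof}
Partial summation in (\ref{S}) and the substitution $u=q_jv$ give (\ref{block1}). The first estimate in (\ref{block2}) then follows from (\ref{osc3}). For the second, the integral over $[1/4,1]$ is $O(1)$. By (\ref{cf}) and (\ref{osc1}), the integral over $v\geq q_{j+1}/(4q_j)$ is $\ll(q_{j+1}/q_j)^{1/2-s}\leq 1$.
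\end{proof}

Next, we evaluate $\Phi$ in the cases which we need. Let $\omega_s:=e^{\pi i(1-s)/4}$.

\begin{lemma}\label{phi}
Let $L$ be as in Lemma \ref{osc} and suppose that $L\geq 1$.
\begin{enumerate}
\item[(i)] If $s=1$, then $\Phi(\alpha,\beta)=\log L+O(1)$.
\item[(ii)] If $s<1$, then $\Phi(\alpha,0)=\frac12\Gamma\bigl(\frac{1-s}{2}\bigr)\,\omega_s^{\operatorname{sgn}\alpha}\,(\pi|\alpha|)^{\frac{s-1}{2}}+O(1)$.
\item[(iii)] There is an $\varepsilon_0=\varepsilon_0(s)\in(0,1]$ such that for $0<\alpha\leq 1$ and $|\beta|\leq\varepsilon_0\sqrt\alpha$,
\begin{equation*}
\Phi(\alpha,\beta)=\omega_sZe^{i\vartheta}+O(1)
\end{equation*}
for some real $Z\gg\ell(\alpha^{-1/2})$ and $\vartheta\in[-1/8,1/8]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=1$. For $1\leq v\leq L$, we have $e(\psi(v))=1+O(v/L)$, and the range $v\geq L$ contributes $O(1)$ by (\ref{osc2}). This proves (i), and (iii) follows with $\varepsilon_0=1$ and $\vartheta=0$.

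For $s<1$ and $\alpha>0$, we add the integral over $[0,1]$ and rescale to get
\begin{equation*}
\Phi(\alpha,\beta)=\alpha^{\frac{s-1}{2}}\Psi\Bigl(\frac{\beta}{\sqrt\alpha}\Bigr)+O(1),\qquad
\Psi(y):=\int_0^\infty v^{-s}e\Bigl(\frac{v^2}{2}+yv\Bigr)dv.
\end{equation*}
By (\ref{osc1}), the last integral converges uniformly in $y$, so $\Psi$ is continuous. Euler's integral gives $\Psi(0)=\frac12\Gamma(\frac{1-s}{2})\pi^{(s-1)/2}\omega_s$. This proves (iii), and (ii) for $\alpha>0$. For $\alpha<0$, take complex conjugates.
\end{proof}

Put $\eta:=2s-1$. We call an index $j$ \emph{tame} if $q_{j+1}\leq q_j^{1+\eta}$. In this case $L_j\leq\sqrt2\,q_j^{\eta/2}$, and since $\ell(L)\leq L^{1-s}\log L$, we get $E_j\ll q_j^{-\eta s/2}\log 2q_j$. Therefore
\begin{equation}\label{tame}
\sum_{j\ \mathrm{tame}}\bigl(E_j+|T_j|\bigr)\ll 1.
\end{equation}
Let $\mathcal{B}(H,R)$ be the set of real numbers which lie within $2d^{-2-\eta}$ of a reduced fraction $a/d$ with $\sqrt H\leq d<R$. The last lemma of this section finds, in a short interval, a fraction which avoids this set and whose Gauss sum has a favorable argument.

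\begin{lemma}\label{select}
There is a constant $C=C(s)\geq 2$ such that the following holds for every interval $I$ of length $1/H$ with $H\geq C$.
\begin{enumerate}
\item[(i)] The set $I\setminus\mathcal{B}(H,\infty)$ has positive measure.
\item[(ii)] Let $P$ and $Q\geq H^C$ be coprime integers and $r=2Q$. There is an integer $p$ coprime to $r$ such that $p/r$ lies in the middle half of $I$,
\begin{equation*}
\frac pr\notin\mathcal{B}(H,r)\qquad\text{and}\qquad\operatorname{Re}\bigl(\omega_s\,\gamma(p,r,2P)\bigr)\geq\frac14 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Only fractions $a/d$ within $2/H$ of $I$ are relevant. Reduced fractions with $D\leq d<2D$ are at least $1/(4D^2)$ apart, so for $D\geq\sqrt H$ there are $O(D^2/H)$ relevant ones. Summing over $D=2^m\sqrt H$, $m\geq 0$, we see that $I\cap\mathcal{B}(H,\infty)$ has measure $O(H^{-1-\eta/2})$. This proves (i).

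For (ii), let $\mathcal{P}$ be the set of $p$ coprime to $r$ with $p/r$ in the middle half of $I$. An interval of length $X$ contains $X\varphi(r)/r+O(\tau(r))$ integers coprime to $r$, where $\varphi$ is Euler's function and $\tau$ is the divisor function. Thus
\begin{equation}\label{P}
|\mathcal{P}|=\frac{\varphi(r)}{2H}+O(\tau(r)).
\end{equation}
Below, $o(1)$ denotes a quantity which tends to zero as $C\rightarrow\infty$, uniformly in the other parameters. Since $C\leq H\leq r^{1/C}$, (\ref{P}) gives $r^{1-\kappa}=o(|\mathcal{P}|)$ for each fixed $\kappa>0$.

We first count the $p\in\mathcal{P}$ with $p/r\in\mathcal{B}(H,r)$. Each fraction $a/d$ accounts for $O(\varphi(r)d^{-2-\eta}+\tau(r))$ of them. So the fractions with $d\leq r^{1/3}$ account for
\begin{equation*}
\ll\varphi(r)H^{-1-\eta/2}+r^{2/3}\tau(r)=o(|\mathcal{P}|).
\end{equation*}
If $r^{1/3}<d<r$, then $h=dp-ar$ satisfies $0<|h|\leq 2rd^{-1-\eta}$. Here $h$ is a multiple of $(d,r)$, and each such $h$ arises from at most $(d,r)$ classes $p$ modulo $r$. Hence each $d$ accounts for at most $4rd^{-1-\eta}$ elements of $\mathcal{P}$. The total over these $d$ is $O(r^{1-\eta/3})=o(|\mathcal{P}|)$.

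We now turn to $\gamma(p):=\gamma(p,r,2P)$, which has period $c:=4Q$. Let $\bar p$ be the inverse of $p$ modulo $c$, and let $\varepsilon_p=1$ if $p\equiv 1\pmod 4$ and $\varepsilon_p=i$ if $p\equiv 3\pmod 4$. For $p>0$ coprime to $c$, Gauss's formula reads
\begin{equation*}
\sum_{n\bmod c}e\Bigl(\frac{pn^2}{c}\Bigr)=(1+i)\,\varepsilon_p^{-1}\Bigl(\frac cp\Bigr)\sqrt c .
\end{equation*}
Completing the square, we obtain
\begin{equation}\label{gammap}
\gamma(p)=e^{\frac{\pi i}{4}}\varepsilon_p^{-1}\Bigl(\frac cp\Bigr)e\Bigl(-\frac{4P^2\bar p}{c}\Bigr),\qquad
\gamma(p)^2=e\Bigl(\frac{Qp-8P^2\bar p}{c}\Bigr).
\end{equation}
For $4\mid c$ and $\nu\in\{0,1\}$, the bounds for Kloosterman sums and for their twists by the theta multiplier (see \cite{DM,Es,Iw}) state that
\begin{equation}\label{weil}
\sum_{\substack{1\leq p\leq c\\(p,c)=1}}\varepsilon_p^{\nu}\Bigl(\frac cp\Bigr)^{\nu}e\Bigl(\frac{mp+n\bar p}{c}\Bigr)\ll(m,n,c)^{1/2}\,\tau(c)\,c^{1/2}.
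\end{equation}
We have $(8P^2,c)\leq 8$. Expanding the indicator function of an interval in additive characters modulo $c$, we deduce from (\ref{gammap}) and (\ref{weil}) that
\begin{equation*}
\Bigl|\sum_{p\in\mathcal{P}}\overline{\gamma(p)}\Bigr|+\Bigl|\sum_{p\in\mathcal{P}}\gamma(p)^2\Bigr|\ll\tau(c)\,c^{1/2}\log c=o(|\mathcal{P}|).
\end{equation*}
So $X(p):=\operatorname{Re}(\omega_s\gamma(p))\in[-1,1]$ has mean $o(1)$ and mean square $\frac12+o(1)$ on $\mathcal{P}$. Therefore $(1+X)(X-\frac14)$ has mean $\frac14+o(1)$. This function is at most $3/2$, and it is positive only where $X>1/4$. Hence $X(p)\geq 1/4$ for at least $(\frac16-o(1))|\mathcal{P}|$ values of $p$. For large $C$, one of them has $p/r\notin\mathcal{B}(H,r)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{every}}

The first theorem only requires Lemma \ref{theta} and Corollary \ref{block}.

\begin{proof}[Proof of Theorem \ref{main}]
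Since $F(q_0/4)=0$, (\ref{block2}) gives
\begin{equation}\label{sumT}
F(q_J/4)=\sum_{j<J}\bigl(T_j+O(\rho_j)\bigr),
\end{equation}
where the errors do not depend on $J$ and are absolutely summable. Together with the first estimate in (\ref{block2}), this shows that (c) implies (a). It also shows that (a) implies the convergence of $\sum_jT_j$.

For $Y>0$, put $G(Y):=F_s(x+i/(\pi Y^2),t)$. Thus $G(Y)$ is obtained by inserting the factor $e^{-n^2/Y^2}$ in (\ref{F}), and
\begin{equation}\label{abel}
G(Y)=\int_0^\infty F(Yv)\,2ve^{-v^2}\,dv.
\end{equation}
By dominated convergence, (a) implies (b).

Now assume (b). We first show that $E_j\rightarrow 0$. With $w(v):=2v^{2-s}e^{-v^2}$, we have
\begin{equation*}
Y^{s+1}G'(Y)=\sum_{n\geq 1}w\Bigl(\frac nY\Bigr)e\Bigl(\frac{n^2x}{2}+nt\Bigr)=-\int_0^\infty S(Yv)\,w'(v)\,dv.
\end{equation*}
Let $0<c_0<1$ and $Y\leq c_0q_jL_j$. Then $Y^2\leq 2q_jq_{j+1}$ by (\ref{cf}). As $(1+v^2)w'(v)$ is integrable, the second part of Lemma \ref{theta} and integration by parts yield
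\begin{equation*}
Y^{s+1}G'(Y)=\frac{\gamma_jY}{\sqrt{q_j}}\int_0^\infty w(v)\,e(\phi_j(Yv))\,dv+O\bigl(\sqrt{q_j}\log 2q_j\bigr).
\end{equation*}
By the definition of $L_j$, we have $|\phi_j(Yv)|\leq c_0v+c_0^2v^2/2$. We can therefore fix $c_0=c_0(s)$ so that the real part of the last integral is at least $c_1:=\frac12\int_0^\infty w(v)\,dv$. Then
\begin{equation*}
\operatorname{Re}\bigl(\overline{\gamma_j}\,G'(Y)\bigr)\geq c_1q_j^{-1/2}Y^{-s}-O\bigl(Y^{-s-1}\sqrt{q_j}\log 2q_j\bigr).
\end{equation*}
Integrating over $c_0q_j\leq Y\leq c_0q_jL_j$, we find
\begin{equation*}
E_j\ll\bigl|G(c_0q_jL_j)-G(c_0q_j)\bigr|+\rho_j .
\end{equation*}
The right-hand side tends to zero by (b).

By (\ref{cf}), an interval $[B,2B]$ meets $O(1)$ of the blocks $[q_j/4,q_{j+1}/4]$. So (\ref{block2}) shows that $\sup_{B\leq B'\leq 2B}|F(B')-F(B)|$ is bounded for $B>0$ and tends to zero as $B\rightarrow\infty$. Hence $F(Yv)-F(Y)$ is $O_{x,t}(1+|\log v|)$ and tends to zero as $Y\rightarrow\infty$ for each fixed $v>0$. By (\ref{abel}) and dominated convergence, $G(Y)-F(Y)\rightarrow 0$. Thus (a) holds, so $\sum_jT_j$ converges, and (c) follows.
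\end{proof}

We will use one more consequence of (\ref{sumT}): at every irrational point of convergence,
\begin{equation}\label{value}
F_s(x,t)=\sum_{j\geq 0}T_j+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{every}]
For irrational $t$, put $e_k:=Q_k^{1/2-s}\ell(Q_{k+1})$. Then (\ref{brjuno}) is equivalent to $\sum_ke_k<\infty$. Clearly (c) implies (a) and (b).

Assume (d), and let $x$ be irrational. Since $2b_j\in\mathbb{Z}$, we have $2|\xi_j|\geq\|2q_jt\|$. Thus
\begin{equation}\label{Lbound}
L_j\leq 4Q_{k+1}\qquad\text{whenever } 2q_j<Q_{k+1}.
\end{equation}
Fix $K\geq 1$. Grouping the indices $j$ according to the $k$ for which $Q_k\leq 2q_j<Q_{k+1}$ and using (\ref{cf}), we get
\begin{equation*}
\sum_{j:\ 2q_j\geq Q_K}(E_j+\rho_j)\ll\sigma_K:=\sum_{k\geq K}\Bigl(e_k+Q_k^{\frac12-s}\log 2Q_k\Bigr).
\end{equation*}
There are $O_{Q_K}(1)$ indices with $2q_j<Q_K$, and for them $q_jL_j\leq 2Q_K^2$ by (\ref{Lbound}). Let $B\geq A\geq 2Q_K^2$ and split $(A,B]$ at the points $q_j/4$. We apply (\ref{osc2}) and (\ref{block1}) to the blocks with $2q_j<Q_K$, and (\ref{block2}) to the others. This gives
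\begin{equation*}
F(B)-F(A)=O(\sigma_K)+O_{Q_K}\bigl(A^{\frac12-s}\bigr)
\end{equation*}
uniformly for irrational $x$, and so for all real $x$ by continuity. As $\sigma_K\rightarrow 0$, we obtain (c).

Now suppose that (d) fails. We claim that for every non-empty open interval $I$ and every $M>0$, there is a subset of $I$ of positive measure on which (\ref{F}) converges and $|F_s(x,t)|>M$. The claim excludes (b). It also shows that the open sets $\{x:\sup_B|F(B)|>M\}$ are dense. By Baire's theorem, the partial sums are unbounded at a dense set of points, which excludes (a).

To prove the claim, let $p/r$ be a reduced fraction with $r$ even, and let $\lambda\geq 4$ satisfy $\|rt\|\leq\varepsilon_0/\lambda$. Let $b$ be the integer nearest to $rt$, and put
\begin{equation*}
H=(r\lambda)^2,\qquad J(p/r,\lambda):=\Bigl[\frac pr+\frac1H,\ \frac pr+\frac2H\Bigr].
\end{equation*}
If $x\in J(p/r,\lambda)$ is irrational, then $|x-p/r|<1/(2r^2)$, so $p/r=p_j/q_j$ for some $j$. For this $j$, we have $b_j=b$ and $\lambda^{-2}\leq q_j\delta_j\leq 2\lambda^{-2}$. By (\ref{cf}) and Lemma \ref{phi} (iii),
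\begin{equation}\label{target}
q_{j+1}>\frac{r\lambda^2}{4}\geq\sqrt H,\qquad
T_j=r^{\frac12-s}\bigl(\omega_s\,\gamma(p,r,b)\,Ze^{i\vartheta}+O(1)\bigr),
\end{equation}
where $Z\gg\ell(\lambda/\sqrt2)$ and $|\vartheta|\leq 1/8$. The terms $T_m$ with $m<j$ have total modulus $O_r(1)$, because $q_{m+1}\leq r$ for each of them.

Suppose first that $t$ is rational with denominator $d$. We can choose $p/r\in I$ with $r$ a power of $2d$ and $p\equiv 1\pmod{2d}$. Then $\|rt\|=0$, so $\lambda$ may be taken as large as we wish. By Lemma \ref{select} (i), the set $J(p/r,\lambda)\setminus\mathcal{B}(H,\infty)$ has positive measure. At its irrational points, all indices after $j$ are tame by (\ref{cf}) and (\ref{target}). Theorem \ref{main} and (\ref{tame}) show that (\ref{F}) converges there. The claim now follows from (\ref{value}) and (\ref{target}) on letting $\lambda\rightarrow\infty$.

Finally, let $t$ be irrational with $\sum_ke_k=\infty$. There are indices $k_1<k_2<\cdots$ such that
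\begin{equation}\label{sub}
Q_{k_{i+1}}\geq Q_{k_i+1}^{4C}\qquad\text{and}\qquad\sum_{i\geq 1}e_{k_i}=\infty.
\end{equation}
This is clear if $e_k$ does not tend to zero, which is always the case for $s\leq 3/4$. For $s>3/4$, fix $\theta>1$ with $\theta(1-s)<s-\frac12$. The indices with $Q_{k+1}<Q_k^\theta$ contribute a finite amount to $\sum_ke_k$. List the others as $m_1<m_2<\cdots$. Then
\begin{equation*}
\log Q_{m_{i+g}}\geq\theta^{g-1}\log Q_{m_i+1}\qquad(g\geq 1).
\end{equation*}
Choose $g$ with $\theta^{g-1}\geq 4C$. The sum of the $e_{m_i}$ diverges when $i$ runs through some residue class modulo $g$, and this class gives (\ref{sub}).

Take an interval $I_0\subset I$ of length $1/H_0$ with $H_0\geq C$, and put
\begin{equation*}
r_i=2Q_{k_i},\qquad\lambda_i=\frac{\varepsilon_0}{2}Q_{k_i+1},\qquad H_i=(r_i\lambda_i)^2\leq Q_{k_i+1}^4\qquad(i\geq 1).
\end{equation*}
After discarding finitely many $k_i$, we have $\lambda_i\geq 4$ and $Q_{k_i}\geq H_{i-1}^C$ for all $i\geq 1$. Also, $|r_it-2P_{k_i}|<\varepsilon_0/\lambda_i$. We define nested intervals $I_i$ of length $1/H_i$ recursively. Apply Lemma \ref{select} (ii) to $I_{i-1}$ with $(P,Q)=(P_{k_i},Q_{k_i})$, call the resulting fraction $u_i/r_i$, and set
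\begin{equation*}
I_i:=J(u_i/r_i,\lambda_i)\subset I_{i-1}.
\end{equation*}

Fix $n\geq 1$ and let $x$ be an irrational point of $I_n\setminus\mathcal{B}(H_n,\infty)$. By Lemma \ref{select} (i), these $x$ form a set of positive measure. Each $u_i/r_i$ with $i\leq n$ is a convergent of $x$. By (\ref{target}) and the choice of $u_i$, the corresponding term satisfies
\begin{equation*}
\operatorname{Re}T_j\geq r_i^{\frac12-s}\Bigl(\frac Z8-O(1)\Bigr)\geq c_2\,e_{k_i}-O\Bigl(r_i^{\frac12-s}\Bigr)
\end{equation*}
for some $c_2=c_2(s)>0$.

Every other index $j$ with $q_j>r_1$ is tame. Indeed, if $r_{i-1}<q_j<r_i$ with $2\leq i\leq n$, then $q_j\geq\sqrt{H_{i-1}}$ by (\ref{target}). Since $|u_i/r_i-p_j/q_j|>r_i^{-2}$, $|x-u_i/r_i|<r_i^{-2}/2$ and $u_i/r_i\notin\mathcal{B}(H_{i-1},r_i)$, we have
\begin{equation*}
\Bigl|x-\frac{p_j}{q_j}\Bigr|\geq\frac12\Bigl|\frac{u_i}{r_i}-\frac{p_j}{q_j}\Bigr|>q_j^{-2-\eta}.
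\end{equation*}
If $q_j>r_n$, then $q_j\geq\sqrt{H_n}$, and the same lower bound holds because $x\notin\mathcal{B}(H_n,\infty)$. In both cases (\ref{cf}) gives $q_{j+1}<q_j^{1+\eta}$.

By Theorem \ref{main}, (\ref{tame}) and (\ref{value}), the series (\ref{F}) converges at $x$ and
\begin{equation*}
\operatorname{Re}F_s(x,t)\geq c_2\sum_{i=1}^ne_{k_i}-O_{r_1}(1).
\end{equation*}
As $n$ is arbitrary, the claim follows from (\ref{sub}).
\end{proof}

\section{Examples}

We close with four special cases in which the conditions above become simpler.

\subsection{The series without a linear term}

For $t=0$ and $s<1$, one recovers the first series in (\ref{RS}), with some terms deleted and the others rotated.

\begin{corollary}\label{zero}
Let $1/2<s<1$ and let $x$ be irrational. Then $\sum_{n\geq 1}n^{-s}e^{\pi in^2x}$ converges if and only if
\begin{equation}\label{tzero}
\sum_{\substack{j\geq 0\\ p_jq_j\ \mathrm{even}}}\gamma(p_j,q_j,0)\,e^{(-1)^j\frac{\pi i(1-s)}{4}}\,\frac{q_{j+1}^{(1-s)/2}}{q_j^{s/2}}
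\end{equation}
converges.
\end{corollary}

\begin{proof}
If $p_jq_j$ is odd, then $|\xi_j|=1/2$, so $L_j\leq 2$ and both $E_j$ and $T_j$ are $O(\rho_j)$. If $p_jq_j$ is even, then $b_j=\xi_j=0$. We have $|q_j\delta_j|^{-1}=q_{j+1}/q_j+O(1)$. By Lemma \ref{phi} (ii), $T_j$ is then a fixed positive multiple of the $j$th term of (\ref{tzero}), up to $O(\rho_j)$. Moreover $E_j\ll|T_j|+\rho_j$, so the condition $E_j\rightarrow 0$ in Theorem \ref{main} (c) follows from the convergence of $\sum_jT_j$.
\end{proof}

\subsection{Cancellation between the convergents}

Let $1/2<s<1$, $t=0$ and
\begin{equation*}
x=[0;A_1,1,A_2,1,A_3,1,\dotsc],
\end{equation*}
where $A_1=1$ and $A_2,A_3,\dotsc$ are positive even integers. For odd $j$, we have $q_{j+1}\leq 2q_j$, so these indices do not affect the convergence of (\ref{tzero}). The convergents of even index are
\begin{equation*}
\frac{p_{2m}}{q_{2m}}=\cfrac{1}{D_1-\cfrac{1}{D_2-\dotsb-\cfrac{1}{D_m}}},
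\end{equation*}
where $D_1=2$ and $D_i=A_i+2$ for $i\geq 2$. As all $D_i$ are even, $p_{2m}q_{2m}$ is even.

For coprime $p,q\geq 1$ with $pq$ even, the Landsberg--Schaar relation states that $\gamma(p,q,0)=e^{\pi i/4}\gamma(-q,p,0)$. If $q=Dp-p'$ with $D$ even, the right-hand side equals $e^{\pi i/4}\gamma(p',p,0)$. By induction, $\gamma_{2m}=e^{\pi im/4}$. Since $q_{2m+1}/q_{2m}=A_{m+1}+O(1)$, Corollary \ref{zero} shows that $F_s(x,0)$ converges if and only if
\begin{equation*}
\sum_{m\geq 1}e^{\frac{\pi im}{4}}\,q_{2m}^{\frac12-s}\,A_{m+1}^{\frac{1-s}{2}}
\end{equation*}
converges. Given any positive numbers $v_m$, we can choose $A_2,A_3,\dotsc$ in turn so that the $m$th term has modulus $v_m+O(q_{2m}^{1/2-s})$. For $v_m=1/m$, the series $F_s(x,0)$ converges although (\ref{RS}) fails. For $v_m=(2+\cos\frac{\pi m}{4})/m$, it diverges although $E_j\rightarrow 0$.

\subsection{The exponent $s=1$}

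Lemma \ref{phi} (i) gives $T_j=\gamma_jE_j+O(q_j^{-1/2})$. Thus, for irrational $x$ and any $t$, the series $F_1(x,t)$ converges if and only if
\begin{equation*}
\sum_{j\geq 0}\frac{\gamma_j}{\sqrt{q_j}}\,\log\min\Bigl(\sqrt{\frac{q_{j+1}}{q_j}},\ \frac{1}{|\xi_j|}\Bigr)
\end{equation*}
converges. For $t=0$, this is the criterion of \cite{CCU} in our normalization of $x$.

\subsection{The threshold $s=3/4$}

Let $\mu(t)=1+\limsup_k\log Q_{k+1}/\log Q_k$ be the irrationality exponent of an irrational $t$. Let $\mathcal{E}_s$ be the set of real $t$ for which $F_s(x,t)$ diverges for at least one $x$.

\begin{corollary}
If $1/2<s\leq 3/4$, then $\mathcal{E}_s=\mathbb{R}$. If $3/4<s<1$, then $\mathcal{E}_s$ contains every irrational $t$ with $\mu(t)>\frac{1}{2(1-s)}$ and no irrational $t$ with $\mu(t)<\frac{1}{2(1-s)}$. In particular, it then has Hausdorff dimension $4(1-s)$ and contains no algebraic irrational.
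\end{corollary}

\begin{proof}
If $s\leq 3/4$, then every term of the first series in (\ref{brjuno}) is at least $1$. If $3/4<s<1$, then that series has unbounded terms when $(\mu(t)-1)(1-s)>s-\frac12$, and it converges when the opposite strict inequality holds. Now apply Theorem \ref{every}. The last assertion follows from Roth's theorem and from the theorem of Jarn\'{\i}k and Besicovitch, by which $\{t:\mu(t)\geq\mu\}$ has Hausdorff dimension $2/\mu$ for $\mu\geq 2$.
\end{proof}

For instance, $\sum_{n\geq 1}n^{-s}e^{\pi in^2x+2\pi in\sqrt2}$ converges uniformly in $x$ for every $s>3/4$. For $s=3/4$, it diverges on a dense $G_\delta$ set and is essentially unbounded on every interval.

\end{document}
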